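\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Finitely many critical points]{Which manifolds admit maps with finitely
many critical points in dimensions $(8,5)$ and $(16,9)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed $8$-manifolds of non-zero Euler characteristic which map
to $S^5$ with finitely many critical points. The answer is an arithmetic
condition on the Pontryagin class. For maps from $16$-manifolds to $S^9$ we
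determine all the homotopy types, and the diffeomorphism types outside some
explicit congruence classes. We also extend the formula of Funar, Pintea and
Zhang to all values of its parameters.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For closed connected smooth manifolds $M$ and $N$, write $\varphi(M,N)$ for the
least number, possibly infinite, of critical points of a smooth map $M\to N$. We
study the case where $\dim M=2n$ and the target is $N_c=\sharp_cS^1\times S^n$,
with $N_0=S^{n+1}$.

Andrica and Funar \cite{AF} investigated $\varphi$ in small codimension. Building
on the work of Antonelli \cite{Ant}, Funar, Pintea and Zhang \cite{FPZ} proved that
\begin{equation}\label{fpz}
\varphi(\Sigma^{2n}\sharp_eS^n\times S^n\sharp_cS^1\times S^{2n-1},N_c)=2e-2c+2
\end{equation}
for $n\in\{2,4,8\}$ and $e\geq c\neq1$. Here $\Sigma^{2n}$ is a homotopy sphere,
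subject to an embedding hypothesis when $n=2$. Their lower bound
$\varphi(M,S^{n+1})\geq\chi(M)$ applies to every $(n-1)$-connected $M^{2n}$, but
their constructions only give manifolds without Pontryagin classes. Funar later
treated arbitrary targets in dimensions $(4,3)$ and $(8,5)$ in \cite{Fu}, and
cone-like singularities outside the exceptional dimensions in \cite{Fu2}.

Our purpose is to decide for which $M$ the number $\varphi(M,S^{n+1})$ is finite.
Let $n\in\{4,8\}$ and let $M^{2n}$ be $(n-1)$-connected. Put $\alpha=p_1(M)/2$ if
$n=4$ and $\alpha=p_2(M)/6$ if $n=8$. This is an element of $H^n(M;\Z)$. Let $d$
be the largest integer dividing it, with $d=0$ if $\alpha=0$. The intersection
form is \emph{hyperbolic} if it is even and has signature zero. In that case $d$
is even. We write $\beta_j$ for the Betti numbers.

\begin{theorem}\label{eight}
Let $M^8$ be a closed connected manifold with $\chi(M)\neq0$. Then
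$\varphi(M,S^5)$ is finite if and only if $M$ is $3$-connected, its intersection
form is hyperbolic, and one of the following holds:
\begin{enumerate}
\item $\beta_4=0$;
\item $\beta_4=2$, and each coordinate of $\alpha$ in a hyperbolic basis lies in
$\{0,\pm2\}$ modulo $16$ and in $\{0,\pm2\}$ modulo $7$;
\item $\beta_4\geq4$ and $d\equiv0\pmod{16}$;
\item $\beta_4\geq4$, $d\equiv2\pmod4$, and $\hat A(M)$ is even or $\beta_4\geq14$.
\end{enumerate}
In all these cases $\varphi(M,S^5)=\chi(M)$.
\end{theorem}

Among manifolds with $\chi\neq0$ mapping to $S^5$, the list given in
\cite[Theorem 1.2]{Fu} (we refer to the arXiv version) contains only manifolds
with $p_1=0$. Theorem \ref{eight} shows that this list is incomplete; see Section
\ref{examples}. No result of \cite{Fu} is used below.

\begin{theorem}\label{sixteen}
Let $M^{16}$ be a closed connected manifold with $\chi(M)\neq0$. Then $M$ is
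homotopy equivalent to a closed manifold $M'$ with finite $\varphi(M',S^9)$ if
and only if $M$ is $7$-connected, its intersection form is hyperbolic, and one of
the following holds:
\begin{enumerate}
\item $\beta_8=0$;
\item $\beta_8=2$, and each coordinate of $\alpha$ in a hyperbolic basis lies in
$\{0,\pm2\}$ modulo $16$;
\item $\beta_8\geq4$ and $d\not\equiv4,8,12\pmod{16}$.
\end{enumerate}
Moreover $\varphi(M,S^9)=\chi(M)$ in case (1), in case (2) if each coordinate lies
in $\{0,\pm2\}$ modulo $64$ and modulo $127$, and in case (3) if
$d\not\equiv16,32,48\pmod{64}$.
\end{theorem}

The next theorem removes the restrictions on $n$, $e$ and $c$ from \eqref{fpz},
and answers the questions in \cite[Remark 1.1]{FPZ}. The case $n=2$ is
essentially contained in \cite{Fu}.

\begin{theorem}\label{table}
Let $n\geq2$, $e,c\geq0$, and let $\Sigma^{2n}$ be a homotopy sphere. If $n=2$,
suppose that the complement of an open disk in $\Sigma^4$ embeds smoothly in
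$S^4$, and that $\Sigma^4=S^4$ when $e=c-1$. Then \eqref{fpz} holds if
$n\in\{2,4,8\}$ and $e\geq c-1$. In all other cases its left hand side is infinite.
\end{theorem}

When the target is not simply connected, the condition on $d$ in Theorem
\ref{eight} is replaced by a weaker one.

\begin{theorem}\label{free}
Let $c\geq1$ and let $X^8$ be closed and $3$-connected, with
$\beta_4(X)\geq2c+16$. Then $\varphi(X\sharp_cS^1\times S^7,N_c)$ is finite if and
only if $X$ has hyperbolic intersection form and satisfies $d\equiv2\pmod4$ or
$\hat A(X)\equiv0\pmod{16}$. It then equals $\beta_4(X)-2c+2$.
\end{theorem}

The proofs are organized as follows. In Section \ref{constraints} we express
$\alpha$ through the fibrations $S^{2n-1}\to S^n$ which surround the critical
values. For $n=8$ these need not be linear, and we cannot assume that their
fibers are standard. Section \ref{fifteen} restricts their homotopy classes by
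index theory. In Section \ref{gluing} we construct maps, using non-linear
fibrations when $n=8$. Section \ref{arith} solves the resulting congruences, and
Section \ref{handles} treats $c\geq1$.

\begin{remark}
The smooth classification in dimension $16$ is not complete. We do not decide
the manifolds in cases (2) and (3) of Theorem \ref{sixteen} which its last
sentence leaves out. Remark \ref{gap} relates them to the Gromoll filtration.
\end{remark}

\section{Constraints coming from the critical values}\label{constraints}

We recall the following facts from \cite{Wa,EK}, for $n\in\{4,8\}$. Let
$\Sigma_0$ be the boundary of the $E_8$-plumbing of dimension $2n$. Its order in
the group $\Theta_{2n-1}$ of homotopy spheres is $28$ if $n=4$ and $8128$ if $n=8$.
\begin{itemize}
\item[(W1)] Compact oriented $(n-1)$-connected $2n$-manifolds bounded by a homotopy
sphere are classified by the unimodular lattice $H^n$ and its characteristic
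element $\alpha$. All such pairs occur. The boundary is
$\frac18(\sigma-\alpha^2)\Sigma_0$, where $\sigma$ is the signature. In
particular $(H^n,\alpha)$ determines a closed $(n-1)$-connected manifold up to
connected sum with a homotopy sphere.
\item[(W2)] Two such closed manifolds are oriented homotopy equivalent if and only
if some isometry matches their classes $\alpha$ modulo $24$ (for $n=4$) or
modulo $240$ (for $n=8$).
\item[(W3)] Oriented vector bundles of rank $n$ over $S^n$ are classified by their
Euler number and their number $\alpha$, which are arbitrary integers of the same
parity. Let $\xi_k$ have invariants $(1,k)$. Then $\xi_1$ is the Hopf bundle, and
the sphere bundle $S(\xi_k)$ is $\frac18(1-k^2)\Sigma_0$.
\end{itemize}
Thus a closed manifold with $\sigma=0$ satisfies $224\mid\alpha^2$ if $n=4$, where
in fact $\alpha^2=224\hat A$, and $512\cdot127\mid\alpha^2$ if $n=8$. We identify
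$\pi_7^s$ with $\Z/240$ so that the $J$-homomorphism is reduction of $\alpha$.

Give $\Z^{2g+2}$ the form $u\cdot v=\sum\epsilon_iu_iv_i$, where $g+1$ of the
signs $\epsilon_i$ are $+1$ and the others are $-1$. Put $\one=(1,\dots,1)$ and
\[\Lambda_g=\one^\perp/\Z\one .\]
The vector $\one$ is primitive, isotropic and characteristic, so $\Lambda_g$ is the
hyperbolic lattice of rank $2g$. The divisibility of a class $[k]$ is
$\gcd_{i,j}(k_i-k_j)$.

Let $q\geq16$ be a power of $2$, and let $p$ be $1$ or an odd prime. A pair
$(H,\alpha)$ is \emph{$(q,p)$-admissible} if it is isometric to some
$(\Lambda_g,[k])$ with
\[k_i\equiv\pm1\pmod q,\qquad k_i\equiv\pm1\pmod p\qquad\text{for all }i,\]
all signs being independent. This property is unaffected by changing the sign of
the form.

\begin{proposition}\label{nec}
Let $n\in\{4,8\}$, $\chi(M^{2n})\neq0$ and $\varphi(M,S^{n+1})<\infty$. Then $M$ is
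$(n-1)$-connected and $\varphi(M,S^{n+1})\geq\chi(M)$. The pair $(H^n(M),\alpha)$
is $(16,7)$-admissible if $n=4$ and $(16,1)$-admissible if $n=8$.
\end{proposition}

We begin with any smooth map $f:M^{2n}\to N^{n+1}$ of closed connected oriented
manifolds, $n\geq2$, with finitely many critical points. Let $B=\{b_i\}$ be its
set of critical values. The map $f$ is a fiber bundle over $N\setminus B$, and by
general position the inclusion $M\setminus f^{-1}(B)\subset M$ is $n$-connected
\cite[Lemma 2.2]{FPZ}. Lifting $f$ to the finite covering of $N$ associated with
$f_*\pi_1(M)$ does not change its critical points. We may therefore assume that
the regular fiber $F$ is connected.

Choose disjoint closed disks $D_i$ centered at the $b_i$. Set $W_i=f^{-1}(D_i)$
and $E_i=\partial W_i$. Let $\epsilon_i$ be the image of $[\partial D_i]$ under
$\pi_n(\partial D_i)\to\pi_{n-1}(F)\to H_{n-1}(F)=\Z$. We call $b_i$
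\emph{essential} if $\epsilon_i\neq0$.

\begin{lemma}\label{local}
We have $H^j(W_i)=H_j(W_i)=0$ for $j\geq n$. If $b_i$ is essential, then
$\epsilon_i=\pm1$, the manifolds $F$ and $E_i$ are homotopy spheres, and $W_i$ is
contractible. For even $n$ the number of essential values is $\chi(M)$.
\end{lemma}
\begin{proof}
The preimages of smaller concentric disks are deformation retracts of $W_i$. By
continuity, $H^*(W_i)$ is the \v Cech cohomology of $f^{-1}(b_i)$. Outside a finite
set this compact space is an $(n-1)$-manifold, so $H^j(W_i)=0$ for $j\geq n$.
Hence $H_j(W_i)=0$ for $j\geq n$ and $H_{n-1}(W_i)$ is torsion free. By duality,
$H_j(W_i,E_i)=0$ for $j\leq n$.

The Wang sequence of $E_i\to\partial D_i$ now gives $H_j(W_i)\cong H_j(F)$ for
$j\leq n-2$ and $H_{n-1}(W_i)\cong\Z/\epsilon_i$. Thus $\epsilon_i\in\{0,\pm1\}$.
If $\epsilon_i=0$, then $\chi(W_i)=\chi(F)$. Otherwise $F$ receives a map of degree
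one from $S^{n-1}$, so it is a homotopy sphere. Then $E_i$ is $(n-1)$-connected,
so it is a homotopy sphere too. The acyclic manifold $W_i$ is simply connected,
because $\pi_1(E_i)\to\pi_1(W_i)$ is onto by general position.

For even $n$ we have $\chi(F)=0$, whence $\chi(M)=\sum\chi(W_i)$.
\end{proof}

\begin{lemma}\label{lattice}
Let $n\in\{4,8\}$ and $Q=S^{n+1}\setminus\bigcup\operatorname{int}D_i$. Let
$f:M_0\to Q$ be an oriented smooth bundle of homotopy $(n-1)$-spheres whose Euler
numbers $\epsilon_i$ over the $\partial D_i$ lie in $\{0,\pm1\}$ and are not all
zero. Then the number of non-zero $\epsilon_i$ has the form $2g+2$. The kernel
$H(M_0)$ of $H^n(M_0)\to H^n(\partial M_0)$, with its intersection form up to sign,
is identified with $\Lambda_g$ by
\[f^*x\longmapsto\big[(\epsilon_ix_i)_{\epsilon_i\neq0}\big],\qquad
x\in H^n(Q),\quad x_i=x[\partial D_i].\]
\end{lemma}
\begin{proof}
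We have $H^n(Q)=\{(x_i):\sum x_i=0\}$. The Euler class is $(\epsilon_i)$, so
$\sum\epsilon_i=0$. By the Gysin sequence, $H^n(M_0)$ is the quotient of $H^n(Q)$
by the Euler class, and $H^n(E_i)=\Z/\epsilon_i$ for $E_i=f^{-1}(\partial D_i)$.
So $f^*x\in H(M_0)$ if and only if $x_i=0$ whenever $\epsilon_i=0$. This gives the
isomorphism of groups.

Represent two such classes by closed forms $\omega,\omega'$ on $Q$ which vanish
near the spheres with $\epsilon_i=0$. Near each other $E_i$ write
$f^*\omega=d\theta_i$. The integral of $\theta_i$ over a fiber is $\epsilon_ix_i$,
up to a universal sign. Cut off the $\theta_i$ inside collars. Since
$\omega\wedge\omega'=0$ for dimension reasons, the intersection number is
\[\int_{M_0}\Big(f^*\omega-\sum d\theta_i\Big)\wedge f^*\omega'
=\pm\sum\int_{E_i}\theta_i\wedge f^*\omega'=\pm\sum\epsilon_ix_ix_i'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
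Let $f:M\to S^{n+1}$ have finitely many critical points. If $M$ were not
orientable, Lemma \ref{local} applied to its orientation covering would give a
compact contractible $W_i$ with a free involution, which is impossible. So $M$ is
orientable and $f$ has $\chi(M)>0$ essential values.

Put $M_0=f^{-1}(Q)$. Since $\pi_n(Q)\to\pi_{n-1}(F)$ is onto, $M_0$ is
$(n-1)$-connected, and hence so is $M$. Since $H^n(W_i)=0$ and
$H^n(W_i,E_i)\cong H_n(W_i)=0$, restriction identifies $H^n(M)$ with
$H(M_0)=\Lambda_g$. Each essential $E_i$ bounds a contractible manifold, so it is
the standard sphere by the $h$-cobordism theorem.

Let $n=4$. By the Poincar\'e conjecture and Hatcher's theorem
$\Diff(S^3)\simeq O(4)$ \cite{Ha}, we have $M_0=S(\xi)$ for a vector bundle $\xi$
over $Q$. As $Q$ is parallelizable, $\alpha|_{M_0}=f^*\alpha(\xi)$. Thus
$\alpha=[k]$, where $\xi|_{\partial D_i}=\epsilon_i\xi_{k_i}$ in $\pi_3(SO(4))$.
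By (W3), $k_i^2\equiv1\pmod{224}$. This means that $k_i\equiv\pm1$ modulo $16$
and modulo $7$.

Let $n=8$. Let $\kappa\in H^8(Q;\Z/240)$ be the primary obstruction to a stable
fiber homotopy trivialization of $M_0\to Q$. Collapse the complement of a tubular
neighborhood of the diagonal in $M_0\times_QM_0$. This gives a fiber homotopy
equivalence from $f^*M_0$ to the fiberwise one-point compactification of
$\ker df$. Hence $\alpha|_{M_0}\equiv f^*\kappa\pmod{240}$. Write
$\alpha|_{M_0}=f^*x$. By the Gysin sequence modulo $240$, we can add a multiple of
the Euler class to $x$ so that $x\equiv\kappa$.

For essential $b_i$, the Thom space of $E_i\to\partial D_i$ is the mapping cone of
this projection. So $\kappa[\partial D_i]$ is, up to sign, the stable class of the
projection. Proposition \ref{hopf} below gives $x_i\equiv\pm1\pmod{16}$.
\end{proof}

\section{Smooth fibrations of the standard $15$-sphere}\label{fifteen}

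\begin{proposition}\label{hopf}
The stable class $k\in\Z/240$ of a smooth submersion $h:S^{15}\to S^8$ satisfies
$k\equiv\pm1\pmod{16}$.
\end{proposition}

The statement fails for exotic total spaces, by (W3). The idea of restricting
families of spheres through divisibility properties of the signature is due to
Weiss \cite{We}. For the use of adiabatic limits in the study of Eells--Kuiper
invariants, see \cite{Go}.

Write $E=S^{15}=\partial D^{16}$. The fibers of $h$ are homotopy $7$-spheres, so
their cones are topological disks. Let $C$ be the mapping cylinder of $h$. Then
$P=C\cup_ED^{16}$ is a closed topological manifold with $H^*(P)=\Z[x]/x^3$. We
orient $P$, and hence $D^{16}$ and $E$, by $x^2[P]=1$.

Let $V=\ker dh$. Choose a horizontal complement, and a metric $g_V$ on $V$ giving
each fiber volume one. These determine the usual Euclidean connection $\nabla^V$,
and a splitting
\begin{equation}\label{split}
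(TD^{16}\oplus\R)|_E=V\oplus\R\oplus h^*(TS^8\oplus\R)=V\oplus\R^{10}.
\end{equation}
Let $\psi$ multiply classes and forms of degree $2j$ by $2^j$, and put
\[\mathcal L=\hat A^2/\psi\hat A=\prod_i\frac{y_i/2}{\tanh(y_i/2)}.\]
In degree $16$ we have $8\mathcal L=L/32$, where $L$ is the Hirzebruch class.
Write $\Delta$ for complex spinor bundles. For any spin bundle $V$ of rank $7$ we
have $\ch\Delta(V)=8\prod_{i=1}^3\cosh(y_i/2)$, so its Chern--Weil forms satisfy
\begin{equation}\label{cw}
\hat A(V)\ch\Delta(V)=8\mathcal L(V).
\end{equation}

\begin{lemma}\label{analytic}
Give $TD^{16}\oplus\R$ a connection which restricts to $\nabla^V\oplus d$ in
\eqref{split}. Let $S_0$ be a Hermitian bundle with connection over $D^{16}$ which
restricts to $\Delta(V)\oplus\C^m$ over $E$. Then
\[\rho=\int_{D^{16}}\big(\hat A\cdot(\ch S_0-m)-8\mathcal L\big)\in\R/\Z\]
depends neither on these choices nor on $h$.
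\end{lemma}
\begin{proof}
Let $g_t=g_V\oplus t^{-2}h^*g_{S^8}$, where $S^8$ is round. Let $\mathcal D_t$ be
the Dirac operator of $(E,g_t)$ twisted by $\Delta(V)$. Let $\mathcal B_t$ be the
odd signature operator on even forms, that is, the Dirac operator twisted by
$\Delta(TE)=\Delta(V)\otimes h^*\Delta(TS^8)$. Extend $g_t$ over $D^{16}$, taking
all data to be products near $E$.

Apply the index theorem of \cite{APS} to the Dirac operator of $D^{16}$, with and
without coefficients in $S_0$, and to the signature operator. With
$\bar\eta=(\eta+\dim\ker)/2$, we obtain
\begin{equation}\label{aps}
\int_{D^{16}}\big(\hat A(g_t)(\ch S_0-m)-8\mathcal L(g_t)\big)
\equiv\bar\eta(\mathcal D_t)-\tfrac1{32}\eta(\mathcal B_t)\pmod\Z .
\end{equation}
Division by $32$ is legitimate because $\int L(g_t)=\eta(\mathcal B_t)$ is an
equality of real numbers.

As $t\to0$, the Levi-Civita connection of $E$ converges to a block triangular
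connection with diagonal blocks $\nabla^V$ and $h^*\nabla^{S^8}$ \cite{BC}. Deform
it linearly to its diagonal part. Then deform the connection on $TS^8\oplus\R$
linearly to the trivial one. The second path is $O(9)$-invariant, so its
Pontryagin forms on $S^8\times[0,1]$ vanish. Along both paths, therefore, the
Pontryagin forms on $E\times[0,1]$ are pulled back from those of $V$, and there is
no transgression term. So the left side of \eqref{aps} tends to $\rho$.

For the right side we use the theorem of Bismut--Cheeger and Dai \cite{BC,Dai};
see also \cite[Section 3.1]{Go}. Suppose that the kernels of the vertical Dirac
operators form a vector bundle. The theorem says that the limit of $\eta$ is the
sum of three terms:
\begin{itemize}
\item twice the integral over the base of its $\hat A$-form times the $\eta$-form
of the family;
\item the $\eta$-invariant of the Dirac operator of the base twisted by the kernel
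bundle;
\item the sum of the signs of the eigenvalues of size $O(t^2)$.
\end{itemize}
The number of these eigenvalues, zeros included, is the dimension of the kernel
of the operator in the second term. For the signature operator, Dai identifies
the third term with an integer $\tau$ determined by the real Leray spectral
sequence, with its products and orientation.

The vertical operator of $\mathcal D_t$ is the odd signature operator of the
fiber. Let $\tilde\eta$ be its $\eta$-form. Its kernel consists of the harmonic
even forms, which are the constants. So the kernel bundle is a trivial line
bundle with trivial connection. The Dirac operator of the round $S^8$ is
invertible and has symmetric spectrum. Hence $\mathcal D_t$ is invertible for
small $t$, and
\[\lim_{t\to0}\bar\eta(\mathcal D_t)=\int_{S^8}\tilde\eta .\]
For $\mathcal B_t$ the $\eta$-form is multiplied by $\ch\Delta(TS^8)=16$. Since
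the fibers have constant volume, the operator on the base is $d+d^*$ on $S^8$,
which has symmetric spectrum. Hence
\[\lim_{t\to0}\eta(\mathcal B_t)=32\int_{S^8}\tilde\eta+\tau .\]
Thus $\rho=-\tau/32$. With our choice of orientation the spectral sequence is the
same for every $h$.
\end{proof}

\begin{lemma}\label{topological}
We have $\rho=-k^2/32$ in $\R/\Z$.
\end{lemma}
\begin{proof}
Let $Z$ be a compact manifold of large dimension with a $17$-connected map to
$B\mathrm{Spin}(7)$. Embed $E$ in $Z$ so that the universal bundle restricts to
$V$. We denote that bundle by $V$ as well, and extend $\nabla^V$ to it. Put
\[T=Z\cup_EP,\qquad T_1=Z\cup_EC,\qquad T_2=Z\cup_ED^{16}.\]
By \eqref{split}, the microbundle $TP\oplus\R$ and the bundle $V\oplus\R^{10}$ over
$Z$ glue to a microbundle $\theta$ over $T$. Over $T_2$ it is a spin vector
bundle.

The bundle of open cones on the fibers of $h$ has a vertical tangent microbundle
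of rank $8$, which equals $V\oplus\R$ along $E$. Gluing it to $V\oplus\R$ over $Z$
gives a microbundle $\mu$ of rank $8$ over $T_1$. Horizontal transport splits
$TP|_C$ as the sum of $\mu$ and the pull-back of $TS^8$, compatibly with
\eqref{split}. Thus $\theta|_{T_1}=\mu\oplus\R^9$.

The group $H^*(T,T_2)=H^*(C,E)$ is concentrated in degrees $8$ and $16$. So the
spin Thom class of $\theta|_{T_2}$ in complex $K$-theory extends to a Thom class of
$\theta$. Write its Chern character as $A^{-1}$ times the cohomological Thom
class. Then $A\in H^{\rm even}(T;\mathbb Q)$ and $A|_{T_2}=\hat A(\theta)$.

Desuspension gives a Thom class $U\in\widetilde K^0(T_1^\mu)$. Define
$S\in K(T_1)$ by $\lambda^2U=-SU$. The Adams operation satisfies
$\psi^2U=U^2+2SU$. Taking Chern characters, we find
\begin{equation}\label{adams}
A\ch S=8A^2/\psi A-\tfrac12\operatorname{eu}(\mu)\qquad\text{on }T_1,
\end{equation}
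where the Euler class $\operatorname{eu}(\mu)$ has degree $8$.

On $Z$ the Euler class vanishes, so $\ch S=\ch\Delta(V)$ by \eqref{cw}. Both
$S|_Z$ and $\Delta(V)$ come from classes on $B\mathrm{Spin}(7)$ which satisfy the
same identity, and there the Chern character is injective \cite{AH}. Hence
$S|_Z=\Delta(V)$. Since $T/T_1=S^{16}$, we can extend $S$ over $T$. Let $\Omega$ be
the component of degree $16$ of $A\ch S-8A^2/\psi A$. We compute $\Omega[P]$ in two
ways.

As $H_{15}(Z;\R)=0$, there is a smooth real chain $b$ in $Z$ with
$\partial b=E$. Then $[P]$ is the sum of the cycles $C+b$ in $T_1$ and $D^{16}-b$ in
$T_2$. By \eqref{adams}, $\Omega$ vanishes on the first. On $T_2$ write
$S=S_0-\C^m$ with $S_0|_Z=\Delta(V)\oplus\C^m$, and use connections which on $Z$ are
induced by $\nabla^V$. The Chern--Weil form of $\Omega$ vanishes on $Z$ by
\eqref{cw}, and its integral over $D^{16}$ is the one in Lemma \ref{analytic}.
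Therefore $\Omega[P]\equiv\rho\pmod\Z$.

On the other hand, $A|_P$ comes from a $K$-orientation of the tangent microbundle
of $P$. The Pontryagin--Thom collapse therefore shows that
\[(A\ch z)[P]\in\Z\qquad\text{for every }z\in K(P).\]
Write $A|_P=1+ux+vx^2$. Taking $z=1$ gives $v\in\Z$. Since $P$ is the mapping cone
of $h$, and the complex $e$-invariant of $h$ is $\pm k/240$ \cite{Ad2}, there is a
$z$ with $\ch z=x\pm\frac k{240}x^2$. Hence $240u$ is an integer congruent to
$\pm k$ modulo $240$. Finally, taking $z=S$, we get
\[\Omega[P]\equiv-8(A^2/\psi A)[P]=-8(225u^2-254v)
\equiv-\frac{(240u)^2}{32}\equiv-\frac{k^2}{32}\pmod\Z.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hopf}]
Apply the two lemmas to $h$ and to the Hopf map. They give
$k^2\equiv1\pmod{32}$, that is, $k\equiv\pm1\pmod{16}$.
\end{proof}

\section{Gluing cones over fibrations of spheres}\label{gluing}

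\begin{proposition}\label{suff}
Let $M^{2n}$ be closed and $(n-1)$-connected. Suppose that $n=4$ and
$(H^4(M),\alpha)$ is $(16,7)$-admissible, or that $n=8$ and $(H^8(M),\alpha)$ is
$(64,127)$-admissible. Then $\varphi(M,S^{n+1})\leq\chi(M)$.
\end{proposition}

For $n=8$, linear bundles would only give the modulus $256$ in place of $64$. To
improve on this we use the Gromoll homomorphism
\[\Gamma:\pi_7\Diff(D^7,\partial)\to\pi_0\Diff(D^{14},\partial)=\Theta_{15},\]
which regards a family of diffeomorphisms as a single diffeomorphism. The next
lemma adapts the Toda bracket method of Crowley, Schick and Steimle \cite{CSS},
who proved the analogous statement for $bP_{8j+4}$.

\begin{lemma}\label{gromoll}
The image of $\Gamma$ contains the element $2032\,\Sigma_0$ of order four.
\end{lemma}
\begin{proof}
By Morlet's equivalence, the image of $\Gamma$ contains the image of
$\pi_{15}(PL_6/O_6)$ in $\pi_{15}(PL/O)=\Theta_{15}$. Moreover
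$\pi_7(PL_6/O_6)\cong\pi_7(PL/O)=\Z/28$; see \cite[Section 1.3]{CSS} for both
statements. We also use the following standard facts \cite{MM,To}.
\begin{itemize}
\item $\pi_7(G/O)=0$ and $\pi_{15}(G/O)=\Z/2$.
\item For $j=2,4$ we have $\pi_{4j}(G/O,PL/O)=\pi_{4j}(G/PL)=\Z$. A generator has
$L_j=\pm8$, and its boundary is the sphere $\Sigma_0$ of dimension $4j-1$.
\item Modulo products, $L_2=-224\hat A_2$ and $L_4=-8\cdot8128\,\hat A_4$.
\item $\pi_{14}(S^7)=\Z/120$ injects into $\pi^s_7$.
\end{itemize}

Let $Y=S^7\cup_4e^8$, and let $u:Y\to PL_6/O_6$ extend the class $7\in\Z/28$.
Choose $\delta\in\pi_{14}(S^7)$ of order four. As $S^7$ is an $H$-space, the
composite of $\delta$ with the map of degree four is null. So there is a map
$\tilde\delta:S^{15}\to Y$ whose projection to $Y/S^7=S^8$ is the suspension of
$\pm\delta$. We shall compute the image of $u\tilde\delta$ in $\Theta_{15}$.

The composite $Y\to PL/O\to G/O$ extends over $Y\cup CS^7\simeq S^8$. Since
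$\delta$ is divisible by two and $\pi_{15}(G/O)=\Z/2$, it extends further over
\[Y'=Y\cup CS^7\cup_{\tilde\delta}e^{16}\simeq S^8\cup e^{16}.\]
The two added cells define integers $y\in\pi_8(G/PL)$ and $m\in\pi_{16}(G/PL)$.
Here $y\equiv7\pmod{28}$, and $u\tilde\delta$ maps to $m\Sigma_0$.

The associated vector bundle over $Y'$ has $\hat A=1+ax_8+bx_{16}$, where
$x_8,x_{16}$ are generators. The generator of $H_8(Y')$ runs four times over
$CS^7$, so $a=\pm32y/224=\pm y/7$, which is odd. Likewise $b=\pm m/8128$.

This bundle is spin and fiber homotopy trivial. Comparing its two $K$-theory Thom
classes shows that $\hat A\in\ch K(Y')$. Hence $b$ is congruent modulo $\Z$ to
$\pm a$ times the complex $e$-invariant of $\delta$, which has order four.
Therefore $m\equiv\pm2032\pmod{8128}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Write $(H^n(M),\alpha)=(\Lambda_g,[k])$ with $k$ satisfying the congruences. Let
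$Q$ be the complement of $2g+2$ open disks in $S^{n+1}$. It has the homotopy type
of a wedge of $2g+1$ spheres. So any elements of $\pi_{n-1}\Diff(S^{n-1})$ with sum
zero are the clutching classes, over the spheres $\partial D_i$, of a bundle
$f:M_0\to Q$. By (W3), the equalities $\one\cdot\one=k\cdot\one=0$ say that
$\sum\epsilon_i\xi_{k_i}=0$.

For $n=4$ we use the classes $\epsilon_i\xi_{k_i}$. All boundary components $E_i$
of $M_0$ are then standard spheres, by (W3).

For $n=8$ we use the classes $\epsilon_i(\xi_{k_i}+\gamma_i)$, where
$\gamma_i\in\pi_7\Diff(D^7,\partial)$ acts on a disk in $S^7$. Adding $\gamma_i$
changes the clutching diffeomorphism of $S^7\times S^7$ inside a $14$-disk. With a
suitable sign convention for $\Gamma$, the total space of $\xi_{k_i}+\gamma_i$ is
therefore
\[\tfrac18(1-k_i^2)\Sigma_0+\Gamma(\gamma_i).\]
The congruences give $2032\mid(k_i^2-1)/8$. By Lemma \ref{gromoll} we can make this
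sphere standard for all indices but the last. We define the last $\gamma_i$ by
$\sum\epsilon_i\gamma_i=0$. The sum of all these spheres with signs $\epsilon_i$ is
then $-\frac18\alpha^2\Sigma_0$, which vanishes by (W1). So the last sphere is
standard too.

In both cases, attach a disk $D^{2n}$ to each $E_i$. Extend the fibration
$h_i:\partial D^{2n}\to\partial D_i$ by $x\mapsto r(|x|)h_i(x/|x|)$. Here $r$ is
smooth, vanishes to infinite order at $0$, has $r'>0$ on $(0,1]$, and equals the
identity near $1$. We obtain a smooth map $M'\to S^{n+1}$ with $2g+2=\chi(M)$
critical points.

By Section \ref{constraints}, $M'$ is $(n-1)$-connected and has lattice
$\Lambda_g$. For the linear bundle, $\alpha(M_0)$ corresponds to $[k]$. The
$\gamma_i$ do not change the underlying topological bundle, by the Alexander
trick. Rational Pontryagin classes are topological invariants, so
$\alpha(M')=[k]$ in both cases.

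By (W1), $M$ is the connected sum of $M'$ and a homotopy sphere. This summand is
obtained by changing the attaching diffeomorphism of one of the disks, and the
cone construction applies to any attaching diffeomorphism.
\end{proof}

\begin{remark}\label{gap}
If the image of $\Gamma$ contained $508\,\Sigma_0$, the same proof would apply to
$(16,127)$-admissible pairs. It would then give $\varphi=\chi$ throughout case (3)
of Theorem \ref{sixteen}. We do not know whether the image is that large.
\end{remark}

\section{Solving the congruences}\label{arith}

For $g\geq2$, two vectors of $\Lambda_g$ with the same divisibility and the same
square differ by an isometry \cite{Wa2}.

\begin{proposition}\label{cong}
Let $\alpha\in2\Lambda_g$ have divisibility $d$, and suppose that
$2qp\mid\alpha^2$.
\begin{enumerate}
\item For $g=1$, the pair $(\Lambda_1,\alpha)$ is $(q,p)$-admissible if and only if
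each coordinate of $\alpha$ in a hyperbolic basis lies in $\{0,\pm2\}$ modulo $q$
and modulo $p$.
\item For $g\geq2$, the pair $(\Lambda_g,\alpha)$ is $(q,p)$-admissible if and only
if either $q\mid d$, or else $d\equiv2\pmod4$ and at least one of the conditions
$4q\mid\alpha^2$ and $2g+2\geq q$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a class \emph{good modulo $R$} if it has a representative with all entries
congruent to $\pm1$ modulo $R$. This depends only on the class modulo
$R\Lambda_g$, and $0=[\one]$ is good. If a class is good modulo $q$ and modulo $p$,
then one representative works for both: add a multiple of $\one$ chosen by the
Chinese remainder theorem.

(1) Take the signs $(+,+,-,-)$. Then $a=k_1-k_3$ and $b=k_1-k_4$ are coordinates
on $\Lambda_1$, and $[k]^2=2ab$. This proves necessity. Conversely, since
$qp\mid ab$, the stated condition forces $(a,b)$ to be $(0,0)$, $\pm(2,0)$ or
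$\pm(0,2)$ modulo each of $q$ and $p$. These classes are represented by $\one$,
$\pm(1,-1,-1,1)$ and $\pm(1,-1,1,-1)$.

(2) Suppose that $\alpha=[k]$ with $k=s+qt$ and $s_i=\pm1$. If the $s_i$ are all
equal, then $q\mid d$. Otherwise $d\equiv2\pmod4$. Now $s\cdot s=0$ and
$s\cdot t\equiv\one\cdot t=-(\one\cdot s)/q\pmod2$. Hence
\begin{equation}\label{parity}
k\cdot k\equiv2\,\one\cdot s\pmod{4q}.
\end{equation}
If $2g+2<q$, then $\one\cdot s$ is a multiple of $q$ of absolute value less than
$q$. So it vanishes, and $4q\mid\alpha^2$. This proves necessity.

For sufficiency we may assume $\alpha\neq0$. Write $\alpha^2=2d^2h$. It is enough
to find a primitive $w$ with $w^2=2h$ such that $dw$ is good modulo $q$ and modulo
$p$. Let $s^0$ be obtained from $\one$ by negating one entry with $\epsilon_i=1$ and
one with $\epsilon_i=-1$. Then $[s^0]$ is isotropic and has divisibility two. We
prescribe residues for $w$ as follows.

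If $p\mid d$, we impose nothing at $p$. Otherwise $p\mid h$, and we require
$w\equiv d^{-1}[s^0]\pmod p$.

If $q\mid d$, we impose nothing at $2$. Otherwise $d=2d'$ with $d'$ odd. We choose
$k\in\one^\perp$ with entries $\pm1$ modulo $q$, both signs occurring, such that
$k\cdot k\equiv\alpha^2\pmod{4q}$. When $4q\mid\alpha^2$, take $k=s^0$. In the
remaining case $\alpha^2\equiv2q\pmod{4q}$ and $2g+2\geq q$. Take a sign vector $s$
with $\one\cdot s=q$, and subtract $q$ from an entry with $\epsilon_i=1$. The
resulting $k$ works by \eqref{parity}. Now $[k]=2z$ with $z\notin2\Lambda_g$ and
$z^2/2\equiv d'^2h\pmod{q/2}$. We require $w\equiv d'^{-1}z\pmod{q/2}$.

Let $R$ be the product of the moduli used. We have prescribed a class modulo $R$
which is divisible by no prime factor of $R$. For each $w$ in this class, $dw$ is
good modulo $q$ and modulo $p$, and $w^2/2\equiv h\pmod R$. The class contains a
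primitive vector $w_0$. By \cite{Wa2}, $w_0=e_1+h_0f_1$ for some hyperbolic pair
$e_1,f_1$, where $h_0\equiv h\pmod R$. Take $w=e_1+hf_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
By Propositions \ref{nec} and \ref{suff}, $\varphi$ is finite exactly when $M$ is
$3$-connected and $(16,7)$-admissible, and then it equals $\chi(M)$. Apply
Proposition \ref{cong}, recalling that $\alpha^2=224\hat A(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sixteen}]
Conditions (1)--(3) are homotopy invariant by (W2). They are necessary by
Propositions \ref{nec} and \ref{cong}, with $(q,p)=(16,1)$. The last assertion of
the theorem follows from Propositions \ref{nec}, \ref{suff} and \ref{cong}, with
$(q,p)=(64,127)$, because $512\cdot127\mid\alpha^2$.

By (W1) and (W2), it remains to find $\alpha'\equiv\alpha\pmod{240}$ with
$512\cdot127\mid\alpha'^2$ to which that assertion applies. In case (3), take
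$\alpha'=\alpha$ if $d\equiv2\pmod4$, and $\alpha'=16\alpha$ if $16\mid d$. In case
(2), one of the coordinates $a,b$ is divisible by $16$, say $a$. Change $a$ and $b$
modulo $240$ so that $256\cdot127\mid a$, $127\mid b$ and $b\equiv0,\pm2\pmod{64}$.
\end{proof}

\section{Targets with free fundamental group}\label{handles}

For $e=c-1$ the maps in Theorem \ref{table} must be fibrations, so an exotic
sphere cannot be inserted at a critical point. The following lemma inserts it
elsewhere.

\begin{lemma}\label{gauge}
For $n\in\{4,8\}$, every element of $\Theta_{2n}$ is represented by a
diffeomorphism of $S^{2n-1}=S(\xi_1)$ which is an oriented bundle automorphism over
the identity of $S^n$.
\end{lemma}
\begin{proof}
The manifold $D(\xi_1)\cup D^{2n}$ is a projective plane. Kramer and Stolz
\cite[Theorem A]{KS} proved that its diffeomorphism type is unchanged by connected
sum with any homotopy sphere. The diffeomorphisms preserve orientation, because
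the signature is non-zero. By the disk theorem, every orientation preserving
diffeomorphism $\phi$ of $S(\xi_1)$ therefore extends to a diffeomorphism $\Phi$ of
the disk bundle $D(\xi_1)$.

Since $\Phi$ preserves $\alpha\neq0$, its restriction to the zero section is
homotopic to the inclusion. As $n\geq4$, it is isotopic to the inclusion
\cite{Hae}. By uniqueness of tubular neighborhoods, we may assume that $\Phi$ is an
orthogonal bundle automorphism on a smaller disk bundle. The rest of $\Phi$ is a
pseudo-isotopy between $\phi$ and this automorphism.
\end{proof}

In the next two proofs the source has fundamental group free of rank $c$, and we
may assume that a map to $N_c$ with finitely many critical points has connected
regular fiber. Indeed, the covering used in Section \ref{constraints} is some
$N_{c'}$ with $c'\geq c$. Its fundamental group is generated by $c$ elements, so
$c'=c$.

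\begin{proof}[Proof of Theorem \ref{table}]
Let $M$ be the source manifold, and let $f:M\to N_c$ have finitely many critical
points. Suppose that $n\geq3$. As in \cite{FPZ}, the surjection $f_*$ of free groups
of rank $c$ is an isomorphism. The groups $\pi_j$ of $M\setminus f^{-1}(B)$ and of
$N_c\setminus B$ vanish for $2\leq j\leq n-1$. Thus $F$ is a homotopy sphere, and
$\pi_n(N_c\setminus B)\to\pi_{n-1}(F)$ is onto. Pulling back, we obtain a spherical
fibration over $S^n$ with Euler number one. Its Thom space has cohomology
$\Z[x]/x^3$, so $n\in\{4,8\}$ by \cite{Ad}.

For even $n$, Lemma \ref{local} shows that $f$ has $\chi(M)=2e-2c+2$ essential
values. This gives the lower bound, and shows that $e\geq c-1$.

Now let $n\in\{2,4,8\}$ and $e\geq c-1$. There is a map
$\sharp_eS^n\times S^n\to S^{n+1}$ with $2e+2$ critical points, for which the $W_i$
are standard disks and the bundles over the $\partial D_i$ are $\epsilon_i\xi_1$,
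where $\xi_1$ is the Hopf bundle. For $n=2$ it is the map constructed in
\cite{FPZ}. For $n=4,8$, take $k=\one$ in the proof of Proposition \ref{suff}.

Choose $c$ disjoint pairs of indices with opposite signs, and remove the
interiors of the corresponding $W_i$ and $D_i$. Identify the two spheres
$\partial D_i$ of each pair by a reflection, and cover this by an oriented bundle
isomorphism. The result is a map to $N_c$ with $2e+2-2c$ critical points. Its
source is $\Sigma'\sharp_eS^n\times S^n\sharp_cS^1\times S^{2n-1}$, where $\Sigma'$
is a union of two standard disks.

For $n=4,8$ we can make $\Sigma'$ arbitrary, by Proposition \ref{suff} if $c=0$ and
by Lemma \ref{gauge} if $c\geq1$. For $n=2$, Cerf's theorem gives $\Sigma'=S^4$. If
$e\geq c$, the summand $\Sigma^4$ is inserted at a remaining critical point, as at
the end of the proof of \cite[Proposition 3.1]{FPZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
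Let $f:X\sharp_cS^1\times S^7\to N_c$ have finitely many critical points. It has
$\beta_4(X)-2c+2>0$ essential values. Choose $c$ standard $4$-spheres which avoid
$B$ and cut $N_c$ into a holed $S^5$. Pushing one of them across an essential value
changes its Euler number by $\pm1$, with either sign available. So we may assume
that all these Euler numbers are one.

Cut along the spheres and remove the disks $D_i$. The preimages of the spheres are
homotopy $7$-spheres, so cutting along them does not affect $H^4$. As in
Proposition \ref{nec}, we get $(H^4(X),\alpha)=(\Lambda_g,[k])$. The cuts contribute
$c$ pairs of equal entries with opposite $\epsilon_i$, and all other entries are
$\pm1$ modulo $16$. If $4\mid d$, these other entries have the form $s+16t_i$ for a
single sign $s$, with $\sum\epsilon_it_i=0$. Then
$\alpha^2=256\sum\epsilon_it_i^2$ is divisible by $512$, that is,
$16\mid\hat A(X)$. This proves necessity and the lower bound.

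For the converse, Theorem \ref{table} allows us to assume $\alpha\neq0$. Let
$2g=\beta_4(X)$. Put $d'=d$ if $d\equiv2\pmod4$, and $d'=\operatorname{lcm}(d,16)$
otherwise. Then $2d'^2\mid\alpha^2$ and $g-c\geq8$. Proposition \ref{cong} gives a
class $[k']\in\Lambda_{g-c}$ of divisibility $d'$ and square $\alpha^2$, with all
$k'_i\equiv\pm1$ modulo $16$ and modulo $7$.

Append to $k'$ the $c$ pairs $(l_j,l_j)$ with opposite signs, where $l_1=k_1'+d$ and
$l_j=k'_1$ for $j>1$. The new class $[k]\in\Lambda_g$ has divisibility $d$ and
square $\alpha^2$, so it corresponds to $\alpha$ under an isometry. Form the linear
bundle $M_0\to Q$ associated with $k$. Cap off the ends belonging to $k'$ by cones,
and glue the other ends in pairs. We obtain a map $M'\to N_c$ with $2g-2c+2$
critical points.

It remains to identify $M'$. Write $\approx$ for diffeomorphism up to connected sum
with a homotopy $8$-sphere. Suppose that a connected oriented $8$-manifold has two
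boundary components which are homotopy spheres $\Sigma$ and $-\Sigma$. Join them by
an arc. A regular neighborhood of the union is $\Sigma\times[0,1]$ minus an open
disk. So gluing the two components splits off a connected summand
$\approx S^1\times\Sigma$. By (W1),
\[M'\approx X\sharp(S^1\times\Sigma)\sharp_{c-1}S^1\times S^7,\qquad
\Sigma=S(\xi_{l_1}).\]

For any $\Sigma\in\Theta_7$, take the boundary connected sum of $\Sigma\times[0,1]$
with the $E_8$-plumbing, and form its double. Cutting the double along $\Sigma$, or
along $\Sigma\sharp\Sigma_0$, gives a $3$-connected cobordism with hyperbolic form
of rank $16$ and with $\alpha=0$. Hence
\[(S^1\times\Sigma)\sharp_8S^4\times S^4\approx
\big(S^1\times(\Sigma\sharp\Sigma_0)\big)\sharp_8S^4\times S^4 .\]
Since $g\geq9$ and $\alpha$ lies in a hyperbolic plane, $X$ has
$\sharp_8S^4\times S^4$ as a connected summand. As $\Sigma_0$ generates $\Theta_7$,
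we conclude that $M'\approx X\sharp_cS^1\times S^7$. The remaining homotopy
$8$-sphere is absorbed at a critical point.
\end{proof}

\section{Examples with $p_1\neq0$}\label{examples}

\begin{corollary}
Let $M_j$ be the linear $S^4$-bundle over $S^4$ classified by
$2j\in\pi_3(SO(5))=\Z$. Then $\varphi(M_j,S^5)=4$ if $j$ lies in $\{0,\pm1\}$ modulo
$8$ and modulo $7$. Otherwise $\varphi(M_j,S^5)=\infty$.
\end{corollary}
\begin{proof}
The class $\alpha$ is $2j$ times the primitive isotropic class pulled back from the
base. So the form is hyperbolic, and $\alpha$ has coordinates $(2j,0)$. Apply
Theorem \ref{eight}.
\end{proof}

\begin{remark}
The map on $M_1$ comes from $k=(1,-1,-1,1)$. Now $\xi_{-1}$ is the Hopf bundle with
the orientations of base and fiber both reversed. So all four singularities are
cones over the Hopf fibration, and yet $p_1(M_1)\neq0$. On $M_{56}$ the differences
of the $k_i$ have greatest common divisor $112$, so every map with finitely many
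critical points involves a fibration of $S^7$ other than the Hopf fibration.
\end{remark}

\begin{remark}
By (W2), $M_{12}$ is homotopy equivalent to $S^4\times S^4$. Nevertheless
$\varphi(M_{12},S^5)=\infty$, whereas $\varphi(S^4\times S^4,S^5)=4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant
one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{Ad2} J. F. Adams, \emph{On the groups $J(X)$, IV}, Topology 5 (1966),
21--71.

\bibitem{AF} D. Andrica and L. Funar, \emph{On smooth maps with finitely many
critical points}, J. London Math. Soc. 69 (2004), 783--800; Addendum, 73 (2006),
231--236.

\bibitem{Ant} P. L. Antonelli, \emph{Structure theory for Montgomery--Samelson
fiberings between manifolds, I, II}, Canad. J. Math. 21 (1969), 170--186.

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Vector bundles and homogeneous
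spaces}, Proc. Sympos. Pure Math. 3 (1961), 7--38.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry
and Riemannian geometry, I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their
adiabatic limits}, J. Amer. Math. Soc. 2 (1989), 33--70.

\bibitem{CSS} D. Crowley, T. Schick and W. Steimle, \emph{Harmonic spinors and
metrics of positive curvature via the Gromoll filtration and Toda brackets},
J. Topol. 11 (2018); arXiv:1612.04660.

\bibitem{Dai} X. Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and
Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991), 265--321.

\bibitem{EK} J. Eells and N. H. Kuiper, \emph{An invariant for certain smooth
manifolds}, Ann. Mat. Pura Appl. 60 (1962), 93--110.

\bibitem{Fu} L. Funar, \emph{Global classification of isolated singularities in
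dimensions $(4,3)$ and $(8,5)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011),
819--861; arXiv:0911.3517.

\bibitem{Fu2} L. Funar, \emph{Maps with finitely many critical points into high
dimensional manifolds}, arXiv:1906.00718.

\bibitem{FPZ} L. Funar, C. Pintea and P. Zhang, \emph{Examples of smooth maps with
finitely many critical points in dimensions $(4,3)$, $(8,5)$ and $(16,9)$},
Proc. Amer. Math. Soc. 138 (2010), 355--365; arXiv:0803.0665.

\bibitem{Go} S. Goette, \emph{Computations and applications of $\eta$ invariants},
arXiv:1011.4766.

\bibitem{Hae} A. Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans
vari\'et\'es}, Comment. Math. Helv. 36 (1961), 47--82.

\bibitem{Ha} A. Hatcher, \emph{A proof of the Smale conjecture,
$\Diff(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

\bibitem{KS} L. Kramer and S. Stolz, \emph{A diffeomorphism classification of
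manifolds which are like projective planes}, J. Differential Geom. 77 (2007),
177--188.

\bibitem{MM} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery
and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton, 1979.

\bibitem{To} H. Toda, \emph{Composition methods in homotopy groups of spheres},
Ann. of Math. Studies 49, Princeton, 1962.

\bibitem{Wa} C. T. C. Wall, \emph{Classification of $(n-1)$-connected
$2n$-manifolds}, Ann. of Math. 75 (1962), 163--189.

\bibitem{Wa2} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic
forms}, Math. Ann. 147 (1962), 328--338.

\bibitem{We} M. Weiss, \emph{Pinching and concordance theory}, J. Differential Geom.
38 (1993), 387--416.

\end{thebibliography}

\end{document}
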